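\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}

\begin{document}

\title{Rationality of the Moduli Space of Morphisms\\ on the Projective Line by Interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Levy proved that the space $\M_d$ of conjugacy classes of morphisms of degree $d>1$ on $\PP^1$ is rational, using the rationality of the moduli of binary forms. We give a direct proof, valid over every field. Interpolating the fixed points of a map against their indices makes $\M_d$ birational to the product of an affine space and a Grassmannian when $d$ is even, and to a space of tuples of $2\times2$ matrices up to conjugation when $d$ is odd. In both cases we write down free generators of the function field. We also obtain Levy's uniform bound on stabilizers of morphisms on $\PP^n$, and with it the existence of the geometric quotient, from one application of B\'ezout's theorem.
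\end{abstract}

\section{Introduction and Notation}

\noindent Fix integers $n\geq1$ and $d>1$, and an algebraically closed field $k$ of any characteristic. Forms $q_0,\ldots,q_n$ of degree $d$ in $n+1$ variables, with no common zero but the origin, define a morphism $\varphi=(q_0:\ldots:q_n)$ on $\PP^n$. These morphisms make up an affine variety $\Hom_d^n$, the locus where the resultant is nonzero in the projective space of coefficients. The group $\PGL(n+1)$ acts on it by conjugation. Following \cite{Lev}, we write $\M_d^n$ for the quotient, $\M_d$ for $\M_d^1$, and $\M_{0,d+1}$ for the moduli space of $d+1$ \emph{unordered} points on $\PP^1$.

\medskip Milnor \cite{Mil93} showed that $\M_2\cong\A^2$ over $\mathbb{C}$, and Silverman \cite{Sil} did so over $\mathbb{Z}$. Our main subject is the theorem of Levy \cite[Theorem 4.1]{Lev} that every $\M_d$ is rational. His proof fibers $\M_d$ over $\M_{0,d+1}$ by taking fixed points, determines the symmetries of a general configuration, and treats $d=2,3$ through Noether's problem. It then quotes the rationality of $\M_{0,d+1}$, a substantial theorem of Katsylo and Bogomolov on binary forms \cite{Kat,BK}. West \cite{West} observed that in characteristic zero one can instead identify a map with a pair of binary forms, and again appeal to Bogomolov and Katsylo. These are the two proofs we know of.

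\medskip The proof given here needs no theorem on binary forms, no study of symmetries, and no separate treatment of small degrees or characteristics. A general map is described by its fixed points $z_i$ and their indices $t_i=1/(1-\varphi'(z_i))$. Conjugation moves the $z_i$ and leaves the $t_i$ alone, so we regard $z_i$ as a function of $t_i$ and interpolate. If $d=2m$, one rational function of degree $m$ takes each $t_i$ to $z_i$. If $d=2m-1$, one monic $2\times2$ matrix polynomial of degree $m$ has the $t_i$ as eigenvalues and the $z_i$ as eigenlines. On the coefficients, $\PGL(2)$ acts by left multiplication in the first case and by conjugation in the second, and both quotients can be computed by hand.

\medskip The individual tools are not new. The description of a map by fixed points and indices appears in \cite[Problem 12-d]{Mil06} and in Fujimura and Taniguchi \cite{FT}. Rational interpolation goes back to Cauchy, and the recovery of a monic matrix polynomial from its eigenvalues and eigenvectors is standard \cite{GLR}. Lemma~\ref{generate} is the familiar argument for the rationality of symmetric powers (compare \cite{Mat}), and Lemma~\ref{matrices} is the classical rationality of the invariants of $2\times2$ matrices \cite{Pro}. The closest earlier argument is that of Florence and Reichstein \cite{FR}. They prove, over infinite fields of characteristic not $2$, that twisted forms of the moduli space of an odd number (at least five) of ordered points on $\PP^1$ are rational. Our case of even $d$ is in effect an explicit instance of their theorem, and the Vandermonde specialization in Lemma~\ref{interpolate} also occurs in their proof. They show that their theorem fails for an even number of points, so it does not cover odd $d$. What we add is the choice of the indices as interpolation nodes, and the resulting passage from maps of odd degree to matrices. All four lemmas are proved below.

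\medskip Levy also proves that stabilizers in $\PGL(n+1)$ have order bounded in terms of $n$ and $d$, and that every morphism is stable, so that $\M_d^n$ is a geometric quotient; the existence of this quotient is due to Petsche, Szpiro, and Tepper \cite{PST}. Section~2 gives short proofs of these facts, with an explicit bound. We do not revisit his description of the stable and semistable points outside $\Hom_d^n$. Section~3 proves rationality, and then recovers his birational description of $\M_d$ as a vector bundle over $\M_{0,d+1}$.

\section{Stabilizer Groups and the Space $\M_d^n$}

\noindent The bound in \cite{Lev} comes from Jordan forms, a count of abelian subgroups, and finite group theory. It is quicker to count solutions of equations. (For the analogous bound on automorphisms of a nonsingular form, which goes back to Bott and Tate, see \cite{OS}.)

\begin{thm}\label{finite}
For every $\varphi\in\Hom_d^n$, the stabilizer of $\varphi$ in $\PGL(n+1)$ has at most $d^{(n+1)^2}$ elements.
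\end{thm}

\begin{proof}
Let $Q=(q_0,\ldots,q_n):k^{n+1}\to k^{n+1}$ lift $\varphi$. If the class of a matrix $A$ stabilizes $\varphi$, then $Q\circ A=cA\circ Q$ for some $c\in k^*$. Replacing $A$ by $\lambda A$ replaces $c$ by $\lambda^{d-1}c$, so we may take $c=1$. Let $e_0,\ldots,e_n$ be the standard basis. The point $(A:1)$ then lies in the subset of $\PP^{(n+1)^2}$, with coordinates $(A:w)$, defined by
\[
Q(Ae_j)=w^{d-1}A\,Q(e_j),\qquad j=0,\ldots,n.
\]
These are $(n+1)^2$ equations of degree $d$. When $w=0$ they force every column of $A$ to vanish. Their zero set thus misses a hyperplane, and is finite. By B\'ezout's theorem it has at most $d^{(n+1)^2}$ points.
\end{proof}

\medskip Stability follows by the usual argument, as in \cite{PST} and \cite[\S3]{Lev}.

\begin{cor}\label{stable}
All points of $\Hom_d^n$ are stable for $\SL(n+1)$, and $\M_d^n$ exists as a geometric quotient.
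\end{cor}

\begin{proof}
By Theorem~\ref{finite}, all orbits in $\Hom_d^n$ have the same dimension. The boundary of an orbit consists of orbits of smaller dimension, so they are all closed in $\Hom_d^n$. Hence the resultant is an invariant form on whose nonvanishing locus the orbits are closed and the stabilizers finite. This is the definition of stability, and the geometric quotient exists by \cite[Chapter~1 and its appendix]{GIT}.
\end{proof}

\section{Rationality of $\M_d$}

\noindent From now on $n=1$ and $G=\PGL(2,k)$. Since the quotient is geometric, the function field of $\M_d$ is $k(\Hom_d^1)^G$.

\begin{thm}\label{rational}
For every $d>1$, the variety $\M_d$ is birational to $\A^{2d-2}$ by a map defined over the prime field. In particular, $\M_d$ is rational over every field.
\end{thm}

\begin{proof}
Consider the variety
\[
X=\{(z_0,\ldots,z_d;t_0,\ldots,t_d)\in(\PP^1)^{d+1}\times\A^{d+1} : t_0+\ldots+t_d=1\}
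\]
and its function field $L$. The group $S=S_{d+1}$ permutes the pairs $(z_i,t_i)$, while $G$ acts on the $z_i$ and fixes the $t_i$. The two actions commute. The field $L^S$ has transcendence degree $2d+1$, so any $2d+1$ elements that generate it are algebraically independent. We will recognize generators by the following test.

\begin{lem}\label{generate}
Let $k\subseteq K\subseteq L^S$ be a field. If $\prod_i(T-z_i)\in K[T]$ and $t_i\in K(z_i)$ for all $i$, then $K=L^S$. The same holds with $z$ and $t$ exchanged.
\end{lem}

\begin{proof}
The field $L$ is the splitting field over $K$ of a polynomial of degree $d+1$. Therefore $[L:K]\leq(d+1)!=[L:L^S]$.
\end{proof}

\begin{lem}\label{indices}
There is a $G$-equivariant birational map between $X/S$ and $\Hom_d^1$.
\end{lem}

\begin{proof}
Put
\[
r(z)=\prod_i(z-z_i),\qquad q(z)=\sum_i t_i\frac{r(z)}{z-z_i},\qquad p(z)=zq(z)-r(z).
\]
Since $\sum t_i=1$, the polynomial $q$ is monic of degree $d$, and $\deg p\leq d$. Since $q(z_i)=t_ir'(z_i)\neq0$, it is prime to $r$ and hence to $p$. So $\varphi=p/q=z-r/q$ has degree $d$. The coefficients of $p$ and the nonleading coefficients of $q$ are $2d+1$ elements of $L^S$. They generate it by Lemma~\ref{generate}, because $r=zq-p$ and $t_i=q(z_i)/r'(z_i)$. Thus $\varphi$ defines a birational map $X/S\dashrightarrow\Hom_d^1$.

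The fixed points of $\varphi$ are the $z_i$, and $1-\varphi'(z_i)=r'(z_i)/q(z_i)=1/t_i$. Conjugation by $\gamma\in G$ moves each fixed point by $\gamma$ and preserves its multiplier, so the inverse map is equivariant.
\end{proof}

\medskip We now exchange the roles of $z$ and $t$. Write
\[
h(T)=\prod_i(T-t_i)=T^{d+1}-T^d+h_2T^{d-1}+\ldots+h_{d+1}.
\]
The $t_i$ are $d+1$ distinct conjugates over $L^S$, so \emph{a nonzero polynomial in $L^S[T]$ of degree at most $d$ vanishes at no $t_i$.}

\begin{lem}\label{interpolate}
Let $u,v$ be positive integers with $u+v=d+1$, and let $c\in k[z,t]$. There is a unique pair $f,g\in L[T]$ with $\deg f<u$, $\deg g<v$, and
\[
f(t_i)+z_i\,g(t_i)=c(z_i,t_i),\qquad i=0,\ldots,d.
\]
Its coefficients lie in $L^S$.
\end{lem}

\begin{proof}
This is a square linear system, whose $i$th row is
\[
(1,\ t_i,\ \ldots,\ t_i^{u-1},\ z_i,\ z_it_i,\ \ldots,\ z_it_i^{v-1}).
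\]
Its determinant is a polynomial in the $z_i$ over $k(t_0,\ldots,t_d)$. It is nonzero, because the substitution $z_i=t_i^u$ turns it into the Vandermonde determinant of the $t_i$. The group $S$ permutes the equations, and so fixes their unique solution.
\end{proof}

\medskip\textit{Case 1.} $d=2m$. Apply Lemma~\ref{interpolate} with $(u,v)=(m+1,m)$ and $c=zt^m$, and put $a=f$ and $b=T^m-g$. Then
\begin{equation}\label{even}
a(t_i)=z_i\,b(t_i),\qquad i=0,\ldots,d.
\end{equation}
As $b$ is monic of degree $m\leq d$, we have $b(t_i)\neq0$ and $z_i=a(t_i)/b(t_i)$. By Lemma~\ref{generate}, $L^S$ is generated by $h_2,\ldots,h_{d+1}$, the $m+1$ coefficients of $a$, and the $m$ nonleading coefficients of $b$. These are $2d+1$ elements. Taking the coefficients of $a$ and $b$ as the rows of a matrix, we obtain a birational map
\[
X/S\dashrightarrow\A^d\times\PP(\Mat_{2\times(m+1)}).
\]

The $d+1$ equations \eqref{even} are independent, so among pairs of polynomials of degree at most $m$ they determine $(a,b)$ up to a scalar. They say that the vector $(a(t_i),b(t_i))$ lies on the line $z_i\in\PP^1$. Hence $G$ acts on the matrix by left multiplication, and it acts trivially on $\A^d$. Write the matrix as $(C\mid D)$ with $C$ square. The map $(C\mid D)\mapsto(C,C^{-1}D)$ is birational from $\PP(\Mat_{2\times(m+1)})$ to $G\times\Mat_{2\times(m-1)}$, where $G$ acts only on the first factor, by translation. Therefore $k(\M_d)$ is freely generated by $h_2,\ldots,h_{d+1}$ and the $d-2$ entries of $C^{-1}D$.

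\medskip\textit{Case 2.} $d=2m-1$, with $m\geq2$. There is a unique $2\times2$ matrix polynomial
\[
P(T)=T^mI+A_1T^{m-1}+\ldots+A_m
\]
over $L$ such that
\begin{equation}\label{odd}
P(t_i)\begin{pmatrix}z_i\\1\end{pmatrix}=0,\qquad i=0,\ldots,d,
\end{equation}
and its coefficients have entries in $L^S$. Indeed, the two rows of \eqref{odd} are the systems of Lemma~\ref{interpolate} with $u=v=m$, for $c=-zt^m$ and $c=-t^m$ respectively.

The polynomial $\det P$ is monic of degree $2m=d+1$ and vanishes at every $t_i$. So $\det P=h$, and in particular $\tr A_1=-1$. The entry $P_{11}$ is monic of degree $m\leq d$, so $P_{11}(t_i)\neq0$ and $z_i=-P_{12}(t_i)/P_{11}(t_i)$. By Lemma~\ref{generate}, the entries of the $A_j$ generate $L^S$. Since the affine space
\[
Y=\{(A_1,\ldots,A_m)\in(\Mat_{2\times2})^m : \tr A_1=-1\}
\]
has dimension $4m-1=2d+1$, we obtain a birational map $X/S\dashrightarrow Y$. If $P$ solves \eqref{odd} for the points $z_i$, then $\gamma P\gamma^{-1}$ solves it for the points $\gamma(z_i)$. By uniqueness, the map is equivariant when $G$ acts on $Y$ by simultaneous conjugation. The next lemma therefore settles this case.

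\begin{lem}\label{matrices}
The field $k(Y)^G$ is freely generated by the following $4m-4=2d-2$ functions: $\det A_1$, $\tr A_2$, $\det A_2$, $\tr A_1A_2$, and the four coordinates of each of $A_3,\ldots,A_m$ in the basis $I,A_1,A_2,A_1A_2$.
\end{lem}

\begin{proof}
Let $\Sigma\subset Y$ be the affine subspace, of dimension $4m-4$, on which
\[
A_1=\begin{pmatrix}\alpha&0\\0&\beta\end{pmatrix},\qquad
A_2=\begin{pmatrix}x&1\\w&y\end{pmatrix},\qquad \beta=-1-\alpha.
\]
In every characteristic, a general point of $\Sigma$ has $\alpha\neq\beta$ and $w\neq0$. There $I$ and $A_1$ span the diagonal matrices, and the off-diagonal parts $(1,w)$ and $(\alpha,\beta w)$ of $A_2$ and $A_1A_2$ are independent. So these four matrices are generically a basis, and the listed functions are well-defined invariants. Let $K$ be the field they generate.

A general point of $Y$ can be conjugated into $\Sigma$: diagonalize $A_1$, then conjugate by a diagonal matrix. The domain of an invariant rational function is open and $G$-stable, so it meets $\Sigma$. Restriction is thus a homomorphism of fields, and gives inclusions
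\[
K\subseteq k(Y)^G\subseteq k(\Sigma).
\]
The relations
\[
x+y=\tr A_2,\qquad \alpha x+\beta y=\tr A_1A_2,\qquad w=xy-\det A_2
\]
show that $A_1$ and $A_2$, and hence all the $A_j$, have entries in $K(\alpha)$. So $k(\Sigma)=K(\alpha)$. This has degree at most $2$ over $K$, since $\alpha^2+\alpha+\det A_1=0$. On the other hand, conjugation by $\left(\begin{smallmatrix}0&1\\w&0\end{smallmatrix}\right)$ is a birational involution of $\Sigma$, taking $(\alpha,\beta,x,y,w)$ to $(\beta,\alpha,y,x,w)$. It fixes every invariant and moves $\alpha$. Hence $k(Y)^G\neq k(\Sigma)$, which forces $k(Y)^G=K$. Finally, the $4m-4$ generators are independent because $K$ has transcendence degree $\dim\Sigma$.
\end{proof}

\medskip In both cases the birational maps and the generators are given by formulas with integer coefficients. The resulting map $\M_d\dashrightarrow\A^{2d-2}$ is therefore defined over the prime field, and it is birational there because it is so over $k$.
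\end{proof}

\medskip Levy's statement includes a second assertion, which in his argument precedes rationality. We have not needed it, but it is easily recovered.

\begin{cor}\label{bundle}
$\M_d$ is birational to $\M_{0,d+1}\times\A^d$, the total space of a vector bundle of rank $d$ over $\M_{0,d+1}$.
\end{cor}

\begin{proof}
Let $E=k(z_0,\ldots,z_d)^G$. Moving $z_0,z_1,z_2$ to $0,1,\infty$ shows that $E$ is freely generated by $d-2$ cross-ratios and that $L^G=E(t_1,\ldots,t_d)$. We have $k(\M_{0,d+1})=E^S$, and $k(\M_d)=(L^G)^S$ by Lemma~\ref{indices}. If $d\leq3$, then $E^S$ is $k$ or is rational by L\"uroth's theorem, and the claim follows from Theorem~\ref{rational}.

Let $d\geq4$. A permutation that fixes every cross-ratio preserves every set of four indices, and so is trivial. Thus $E/E^S$ is Galois with group $S$. Choose a primitive element $\theta_0$ over $E^S$ for the fixed field of the stabilizer of the index $0$. It has $d+1$ distinct conjugates $\theta_0,\ldots,\theta_d$, which $S$ permutes as it does the indices. The sums $s_j=\sum_i t_i\theta_i^j$ are $S$-invariant, and $s_0=1$. Inverting the Vandermonde matrix of the $\theta_i$ gives $L^G=E(s_1,\ldots,s_d)$, with $s_1,\ldots,s_d$ necessarily independent over $E$. Hence $k(\M_d)=E^S(s_1,\ldots,s_d)$.
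\end{proof}

\medskip The argument is special to $n=1$ at Lemma~\ref{indices}. On $\PP^n$, the space of $1+d+\ldots+d^n$ points with weights summing to $1$ has dimension $(n+1)(1+d+\ldots+d^n)-1$. For $n>1$ this exceeds $\dim\Hom_d^n=(n+1)\binom{n+d}{d}-1$, so fixed points and indices are no longer free parameters. We make no claim about the rationality of $\M_d^n$ in that case.

\end{document}
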